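\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{enumerate}

\def\td{tree-decom\-po\-si\-tion}

\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal degree bounds for graphs without a $k$-block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wei\ss auer proved that every graph without a $(k+1)$-block has a \td\ in which each torso has at most~$k$ vertices of degree at least $2k(k-1)$. He asked how far this threshold can be lowered, and whether it can be made linear in~$k$.

We show that the optimal threshold is $(1+o(1))\,k^2/\log^2 k$, where $\log$ is the natural logarithm. This remains so if the number of exceptional vertices in a torso may be any larger function of~$k$.

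We also determine the effect of restricting the adhesion. For adhesion at most~$ak$, where $1 \le a \le k$, the optimal threshold has order $k^2/\log^2(2a)$, and it is asymptotic to $k^2/\log^2 a$ as $a \to \infty$.
\end{abstract}

\section{Introduction}

A \emph{$k$-block} of a graph~$G$ is a maximal set of at least~$k$ vertices in which no two vertices can be separated by deleting fewer than~$k$ other vertices of~$G$. Carmesin, Diestel, Hundertmark and Stein~\cite{CDHS} showed that the $k$-blocks of a graph are arranged in a tree-like way, and Carmesin, Diestel, Hamann and Hundertmark~\cite{CDHH} studied degree conditions that force a $k$-block.

We are interested in the structure of graphs in which there is no such block. An exact but abstract description is given by a duality theorem of Diestel, Eberenz and Erde~\cite{DEE}. A concrete one is in terms of \td s whose torsos have few vertices of large degree. Such decompositions appear in the structure theorems of Grohe and Marx~\cite{GM} and Dvo\v{r}\'ak~\cite{Dv} for excluded topological minors, and Dvo\v{r}\'ak's work implies that they exist whenever there is no $k$-block. Wei\ss auer~\cite{W} obtained explicit bounds: for $k \ge 2$, a graph without a $(k+1)$-block has a \td\ of adhesion at most~$k$ in which every torso has at most~$k$ vertices of degree at least $2k(k-1)$.\footnote{The statement in~\cite{W} says ``less than~$k$''. The proof uses a $(k+1)$-atomic \td\ and gives the form quoted here.} In the other direction, he showed that a decomposition with $k$ in place of $2k(k-1)$ rules out a $(k+1)$-block.

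The quadratic bound was used by Erde and Wei\ss auer~\cite{EW} in their short proof of the Grohe--Marx theorem. It is the bound recorded in the survey~\cite{Sie}, and we know of no improvement. (In the related setting of excluded subdivisions, Liu and Luo~\cite{LL} obtain linear degree bounds, but for the subgraphs induced by the parts and not for the torsos.)

Wei\ss auer~\cite[Section~7]{W} posed two questions. The first asks for the least $N(k)$ such that every graph without a $k$-block has a \td\ whose torsos each have at most $N(k)$ vertices of degree at least $N(k)$. The second asks whether a threshold linear in~$k$ can be achieved if each torso may have a bounded number of exceptional vertices. We determine the optimal threshold asymptotically. All logarithms are natural.

\begin{theorem}\label{main}
Let $\eps>0$ and let $k$ be sufficiently large.
\begin{enumerate}[(i)]
\item Every graph without a $(k+1)$-block has a \td\ in which every torso has at most~$k$ vertices of degree at least $(1+\eps)k^2/\log^2 k$.
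\item For every $m$ there is a graph without a $(k+1)$-block each of whose \td s has a torso with more than~$m$ vertices of degree at least $(1-\eps)k^2/\log^2 k$.
\end{enumerate}
\end{theorem}

Hence
\[
N(k) = (1+o(1))\,\frac{k^2}{\log^2 k},
\]
and the answer to the second question is negative.

The saving over the quadratic bound requires adhesion sets much larger than~$k$. Our second theorem says how much is gained from a given adhesion.

\begin{theorem}\label{tradeoff}
For every $\eps>0$ there is an $a_0$ such that the following holds for every integer~$k$ and every real~$a$ with $a_0 \le a \le k$.
\begin{enumerate}[(i)]
\item Every graph without a $(k+1)$-block has a \td\ of adhesion at most~$ak$ in which every torso has at most~$k$ vertices of degree at least $(1+\eps)k^2/\log^2 a$.
\item For every $m$ there is a graph without a $(k+1)$-block each of whose \td s of adhesion at most~$ak$ has a torso with more than~$m$ vertices of degree at least $(1-\eps)k^2/\log^2 a$.
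\end{enumerate}
\end{theorem}

For adhesion at most~$k$ we improve the constant in Wei\ss auer's bound and show that its order of magnitude is correct.

\begin{theorem}\label{smalladh}
Let $k \ge 1$ be an integer.
\begin{enumerate}[(i)]
\item Every graph without a $(k+1)$-block has a \td\ of adhesion at most~$k$ in which every torso has at most~$k$ vertices of degree at least~$k^2$.
\item For $k \ge 6$, this becomes false if $k^2$ is replaced by any number smaller than $(k-1)(\lfloor k/2\rfloor-2)$.
\end{enumerate}
\end{theorem}

Together, Theorems~\ref{tradeoff} and~\ref{smalladh} show that the optimal threshold for adhesion at most~$ak$ is $\Theta(k^2/\log^2(2a))$ throughout the range $1 \le a \le k$.

Section~\ref{prelims} fixes notation and collects the standard facts we need. In Section~\ref{upper} we prove Theorem~\ref{tradeoff}~(i), of which Theorem~\ref{main}~(i) is the case $a=k$. Section~\ref{lower} contains a construction that yields part~(ii) of both theorems. Theorem~\ref{smalladh} is proved in Section~\ref{small}. We close in Section~\ref{conclusion} with a consequence for $\infty$-admissibility and an open problem.

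\section{Preliminaries}\label{prelims}

Graphs are finite and simple, and we use the terminology of~\cite{Die}. We identify a component with its vertex set. For $X \sub V(G)$, let $N(X)$ be the set of vertices outside~$X$ with a neighbor in~$X$, and let $N[X] := X \cup N(X)$. For $B \sub V(G)$, a \emph{$B$-path} is a non-trivial path whose ends lie in~$B$ and whose inner vertices do not. The \emph{$B$-degree} of $v \in B$ is the number of vertices joined to~$v$ by a $B$-path.

If $G$ has no $(k+1)$-block, then among any $k+1$ vertices there are two that can be separated by at most~$k$ other vertices. This property is inherited by subgraphs. Every vertex of a $(k+1)$-block has degree at least~$k$, since otherwise its neighborhood would separate it from some other vertex of the block.

Let $(T,\V)$ be a \td\ of~$G$ with parts $\V=(V_t)_{t\in T}$. The \emph{adhesion sets at~$t$} are the sets $V_s\cap V_t$ with $st \in E(T)$, and the \emph{adhesion} of $(T,\V)$ is the largest size of an adhesion set. The \emph{torso} of~$t$ arises from $G[V_t]$ by turning each adhesion set at~$t$ into a clique. We use two standard facts.

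\begin{enumerate}[(F1)]
\item If $C$ is a component of $G-V_t$, then $N(C)$ is contained in an adhesion set at~$t$. In particular, it is a clique in the torso of~$t$.
\item For every family of pairwise intersecting connected vertex sets of~$G$, some part meets all its members.
\end{enumerate}
The second is the Helly property of the subtrees of~$T$.

We also need the Chernoff--Hoeffding bound (see \cite[Chapter~1]{DP}) and the Local Lemma of Erd\H{o}s and Lov\'asz (see \cite[Chapter~5]{AS}).

\begin{lemma}\label{chernoff}
Let $\xi$ be a sum of independent random variables with values in $[0,s]$, let $\mathbb E\xi \le \mu$ and let $0<\delta\le 1$. Then $\mathbb P(\xi > (1+\delta)\mu) \le \exp(-\delta^2\mu/(3s))$.
\end{lemma}

\begin{lemma}\label{lll}
Consider finitely many events, each of probability at most~$p$ and each mutually independent of all but at most~$\Delta$ of the others. If $ep(\Delta+1)\le 1$, then with positive probability none of them occurs.
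\end{lemma}

\section{Decomposing graphs without $k$-blocks}\label{upper}

The quadratic bound has a simple source. A vertex~$y$ of a part~$B$ may be adjacent to about~$k$ components of $G-B$, each with about~$k$ neighbors. We can protect~$y$ from such a component~$M$ by adding to~$B$ a set of vertices that cuts $y$ off inside~$M$. The price is that the unprotected neighbors of~$M$ acquire the added vertices as new neighbors in the torso. We shall therefore protect~$y$ in~$M$ only if the cost of doing so is below a threshold~$\tau_M$. The factor $\log^2 a$ comes from choosing these thresholds at random, with a distribution adapted to~$M$.

\subsection{An exchange lemma}

Let $H$ be a graph with positive vertex weights~$w$, write $w(X) := \sum_{v\in X} w(v)$, and let $\tau>0$. A \emph{$\tau$-cut} is a pair $(R,S)$ of disjoint vertex sets with $N(R)\sub S$ and $w(S)\le\tau$. A set $Z \sub V(H)$ \emph{$\tau$-shields} a set $A \sub V(H)$ if $w(N(C))\le\tau$ for every component~$C$ of $H-Z$ that meets~$A$.

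The next lemma is a weighted version of a familiar uncrossing argument; compare Bellenbaum and Diestel~\cite{BD} and Grohe and Marx~\cite{GM}.

\begin{lemma}\label{exchange}
Suppose that $Z$ $\tau$-shields~$A$ and that $(R,S)$ is a $\tau$-cut. Then there is a set $Z' \sub V(H)$ such that
\begin{enumerate}[(a)]
\item $Z'$ $\tau$-shields $A\cup R\cup S$;
\item $Z\sm R\sub Z'$ and $w(Z')\le w(Z)-w(Z\cap(R\cup S))+w(S)$;
\item every component of $H-Z'$ is contained in~$R$ or in a component of $H-Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\C$ be the set of components of $H-Z$ that meet~$A$. For $\D\sub\C$ with union~$U_\D$, put
\[
R_\D := R\sm N[U_\D], \qquad S_\D := (S\sm U_\D)\cup(R\cap N(U_\D)).
\]
The sets $R_\D$ and $S_\D$ partition $(R\cup S)\sm U_\D$, and $N(R_\D)\sub S_\D$. Choose~$\D$ with $w(S_\D)$ minimum and write $U,R',S'$ for $U_\D,R_\D,S_\D$. As $S_\emptyset=S$, we have $w(S')\le w(S)$. Since $Z$ avoids~$U$, we may define
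\[
Z' := (Z\sm R')\cup S' = (Z\sm(R\cup S))\cup S',
\]
and (b) follows.

Let $C$ be a component of $H-Z'$. If $C$ meets~$R'$, then $C\sub R' \sub R$ and $N(C)\sub S'$, so $w(N(C))\le\tau$. Otherwise $C$ avoids~$Z$ and so lies in a component~$D$ of $H-Z$. This proves~(c).

To prove~(a), suppose that in the latter case $C$ meets $A\cup R\cup S$. Then $D\in\C$, because every vertex of $R\cup S$ outside $R'\cup S'$ lies in~$U$. We have
\[
S_{\D\cup\{D\}} = (S'\sm D)\cup(R'\cap N(D)),
\]
so the choice of~$\D$ gives $w(S'\cap D)\le w(R'\cap N(D))$. On the other hand,
\[
N(C)\sub Z'\cap N[D]\sub (N(D)\sm R')\cup(S'\cap D).
\]
Thus $w(N(C))\le w(N(D))\le\tau$.
\end{proof}

\subsection{Constructing one part}

For the rest of this section, let $k \ge a$, where $a$ exceeds a sufficiently large absolute constant. Put
\[
L := \log a,\qquad \tau_0 := L^4,\qquad \tau_1 := \frac{a}{L^7},\qquad s := 2k\tau_1,
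\]
\[
\mu := \frac{(1+1/L)^2\,k^2}{\log^2(\tau_1/\tau_0)},\qquad d_0 := \Big(1+\frac1L\Big)\mu+\frac{6k^2}{L^3}.
\]
Since $\log(\tau_1/\tau_0)=L-11\log L$, we have $\mu\ge k^2/L^2$ and
\begin{equation}\label{dzero}
d_0=\Big(1+O\Big(\frac{\log L}{L}\Big)\Big)\frac{k^2}{L^2}.
\end{equation}

Call $W\sub V(G)$ \emph{unbreakable} if for every set~$S$ of at most~$k$ vertices, some component of $G-S$ contains all but at most~$k$ vertices of~$W$. The goal of this subsection is the following.

\begin{lemma}\label{local}
Let $G$ be a graph without a $(k+1)$-block and let $W\sub V(G)$ be unbreakable. Then there is a set $B^*\supseteq W$ such that every component of $G-B^*$ has at most $2k+s$ neighbors, and at most~$k$ vertices of~$B^*$ have $B^*$-degree greater than $d_0+|W|$.
\end{lemma}

Fix such $G$ and~$W$. We call $X\sub V(G)$ \emph{small} if $|N(X)|\le k$ and $|X\cap W|\le k$. We begin with a first approximation to~$B^*$.

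\begin{lemma}\label{core}
There are sets $Y\sub B\sub V(G)$ with $|B\sm Y|\le k$ such that every component of $G-B$ is small, and every $y\in Y$ lies in a set~$X_y$ with
\[
|N(X_y)|\le k \qquad\text{and}\qquad |B\cap N[X_y]|\le k.
\]
\end{lemma}

\begin{proof}
Choose $B$ of minimum size such that every component of $G-B$ is small; the set $V(G)$ is a candidate. Let $Y$ consist of those $y\in B$ that lie in some small set~$X_y$. If $|S|\le k$, then all components of $G-S$ but at most one are small. Hence no two vertices of $B\sm Y$ can be separated by at most~$k$ other vertices, and so $|B\sm Y|\le k$.

Given $y\in Y$, apply Lemma~\ref{exchange} in~$G$ with unit weights, $\tau=k$, $Z=B$, $A=V(G)$ and $(R,S)=(X_y,N(X_y))$. By (a) and~(c), all components of $G-Z'$ are small. So $|Z'|\ge|B|$, and (b) yields $|B\cap N[X_y]|\le|N(X_y)|\le k$.
\end{proof}

Fix $B$, $Y$ and the sets~$X_y$. From now on, $M$ always denotes a component of $G-B$. We enlarge~$B$ in two steps. The first cuts each $y\in Y$ off from most of~$B$.

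\begin{lemma}\label{seeds}
There is a set $P\sub V(G)\sm B$ such that
\begin{enumerate}[(a)]
\item every $y\in Y$ is joined by $(B\cup P)$-paths to at most $2k^2/L^3$ vertices of~$B$;
\item $|P\cap M|\le kL^3$ for every~$M$;
\item $|P\cap X_y|\le kL^3$ for every $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $P\sub V(G)\sm B$, let $\pi(P)$ be the number of unordered pairs of vertices of~$B$ that are joined by a $(B\cup P)$-path. Put $\theta := k/L^3$ and choose~$P$ to minimize $\pi(P)+\theta|P|$. In each case we compare $P$ with another set~$P'$.

(a) Suppose that $y$ lies in $n_y$ of the pairs counted by $\pi(P)$, and let $P' := P\cup(N(X_y)\sm B)$. Every $(B\cup P')$-path from~$y$ ends in $N[X_y]$, so $\pi(P')\le\pi(P)-n_y+k$. As $|P'|\le|P|+k$, we get $n_y\le k+\theta k\le 2k^2/L^3$.

(b) Let $P' := P\sm M$. A pair counted by $\pi(P')$ but not by $\pi(P)$ lies in $N(M)$. Hence $\theta|P\cap M|\le k^2/2$.

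(c) Let $P' := (P\sm X_y)\cup(N(X_y)\sm B)$. A pair counted by $\pi(P')$ but not by $\pi(P)$ is joined by a path that has an inner vertex in~$X_y$ and none in $N(X_y)$. This pair therefore lies in $B\cap N[X_y]$. Hence $\theta|P\cap X_y|\le\theta k+k^2/2$, that is, $|P\cap X_y|\le k+kL^3/2\le kL^3$.
\end{proof}

Fix~$P$. The second step limits the number of added vertices that a vertex of~$Y$ can reach. Give the vertices of~$P$ weight $w(v):=L^{-4}$ and all other vertices weight~$1$. For each~$M$ let $Y_M := Y\cap N(M)$, so $|Y_M|\le k$. For $y\in Y_M$ put
\[
R_{y,M} := (X_y\sm P)\cap M,\qquad S_{y,M} := \big(N(X_y)\cup(X_y\cap P)\big)\cap M,
\]
and let $g_M(y) := w(S_{y,M})$. This is the cost of protecting~$y$ in~$M$. The sets $R_{y,M}$ and $S_{y,M}$ partition $N[X_y]\cap M$, which contains all neighbors of~$y$ in~$M$. If $g_M(y)\le\tau$, they form a $\tau$-cut of $G[M]$. By Lemma~\ref{seeds}~(c), every $y\in Y$ satisfies
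\begin{equation}\label{budget}
\sum_{M\colon y\in Y_M} g_M(y)\le |N(X_y)|+L^{-4}|P\cap X_y|\le\Big(1+\frac1L\Big)k\le 2k.
\end{equation}
For $\tau\ge1$ define
\[
s_M(\tau) := kL^3+\sum_{y\in Y_M,\ g_M(y)\le\tau} g_M(y).
\]
Note that $s_M(\tau)\le kL^3+k\tau_1\le s$ whenever $\tau\le\tau_1$.

\begin{lemma}\label{protect}
For every $M$ and every $\tau\ge1$ there is a set~$Z$ with $P\cap M\sub Z\sub M$ and $|Z|\le s_M(\tau)$ such that each $y\in Y_M$ with $g_M(y)\le\tau$ is joined by $(B\cup Z)$-paths to at most $2L^4\tau\, g_M(y)$ vertices of~$Z$.
\end{lemma}

\begin{proof}
We work in $H := G[M]$ and drop the index~$M$ from $R_{y,M}$, $S_{y,M}$ and~$g_M$. Let $Q := \{y\in Y_M\colon g(y)\le\tau\}$ and $A := \bigcup_{y\in Q}(R_y\cup S_y)$.

The set $P\cap M$ $\tau$-shields the empty set. Starting from it, apply Lemma~\ref{exchange} once for each cut $(R_y,S_y)$ with $y\in Q$. Since every $R_y$ avoids~$P$, we obtain a superset of $P\cap M$ that $\tau$-shields~$A$ and has weight at most $w(P\cap M)+\sum_{y\in Q}g(y)$. Let $Z$ have minimum weight among all supersets of $P\cap M$ in~$M$ that $\tau$-shield~$A$. Then $|Z\sm P|\le\sum_{y\in Q}g(y)$, so $|Z|\le s_M(\tau)$ by Lemma~\ref{seeds}~(b).

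Let $y\in Q$. Applying Lemma~\ref{exchange} to $Z$ and $(R_y,S_y)$, we see from the minimality of~$Z$ that
\[
w(Z\cap(R_y\cup S_y))\le g(y).
\]
Consider a $(B\cup Z)$-path from~$y$ to some $v\in Z$. All its vertices other than~$y$ lie in~$M$, and the first of them lies in $R_y\cup S_y$. If the path has no inner vertex in~$S_y$, then $v\in R_y\cup S_y$. Otherwise $v$ is a neighbor of a component of $H-Z$ that meets~$S_y$. The vertices of $S_y\sm Z$ have weight~$1$, so there are at most $g(y)$ such components. Each of them meets~$A$, so its neighborhood in~$H$ has weight at most~$\tau$. Altogether, the possible ends~$v$ have weight at most $(1+\tau)g(y)\le2\tau g(y)$, and each has weight at least~$L^{-4}$.
\end{proof}

If $g_M(y)>\tau$, all we know is that $y$ reaches at most $s_M(\tau)$ vertices of this set~$Z$. The thresholds must be chosen to keep these contributions small for all~$y$ at once.

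\begin{lemma}\label{thresholds}
There are numbers $\tau_M\in[\tau_0,\tau_1]$ such that for every $y\in Y$
\[
\sum_{M\colon y\in Y_M,\ g_M(y)>\tau_M} s_M(\tau_M)\le\Big(1+\frac1L\Big)\mu .
\]
\end{lemma}

\begin{proof}
A vertex $y \in Y_M$ contributes $g_M(y)$ to $s_M(\tau)$ only when $\tau\ge g_M(y)$, and $\int_g^\infty g\,\tau^{-2}\,d\tau=1$ for all $g>0$. Therefore
\[
\int_{\tau_0}^{\tau_1}\frac{s_M(\tau)}{\tau^2}\,d\tau\le\frac{kL^3}{\tau_0}+|Y_M|\le\Big(1+\frac1L\Big)k.
\]
Put $c_M := \int_{\tau_0}^{\tau_1}d\tau/s_M(\tau)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\log^2(\tau_1/\tau_0)=\Big(\int_{\tau_0}^{\tau_1}\frac{d\tau}{\tau}\Big)^2\le c_M\Big(1+\frac1L\Big)k.
\end{equation}

Choose the $\tau_M$ independently at random from $[\tau_0,\tau_1]$, where $\tau_M$ has density $1/(c_Ms_M(\tau))$. For $y\in Y_M$ let $\xi_{y,M} := s_M(\tau_M)$ if $\tau_M<g_M(y)$, and $\xi_{y,M} := 0$ otherwise. By the choice of the density,
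\[
\mathbb E\,\xi_{y,M}\le g_M(y)/c_M.
\]
So by \eqref{budget} and~\eqref{cs}, the sum $\xi_y := \sum_{M\colon y\in Y_M}\xi_{y,M}$ has expectation at most~$\mu$. Its terms are independent and lie in $[0,s]$. Lemma~\ref{chernoff} yields
\[
\mathbb P\Big(\xi_y>\Big(1+\frac1L\Big)\mu\Big)\le\exp\Big(-\frac{\mu}{3sL^2}\Big)\le\exp\Big(-\frac{kL^3}{6a}\Big)\le k^{-L^2/6},
\]
where the last step uses $\log k=L+\log(k/a)\le Lk/a$.

The variable $\xi_y$ depends only on those $\tau_M$ for which $y \in Y_M$ and $g_M(y)>\tau_0\ge1$. By~\eqref{budget} there are at most $2k$ such~$M$, and each has $|Y_M|\le k$. Hence each of the events above is mutually independent of all but at most $2k^2$ others. As $L$ is large, Lemma~\ref{lll} shows that all of them can be avoided.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Take the numbers $\tau_M$ from Lemma~\ref{thresholds}, let $Z_M$ be the set that Lemma~\ref{protect} provides for $M$ and~$\tau_M$, and put
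\[
B^* := B\cup W\cup\bigcup_M Z_M.
\]
Note that $P\sub B^*$. Since $M$ is small, the set $B^*\cap N[M]=N(M)\cup(W\cap M)\cup Z_M$ has at most $2k+s$ elements. Every component of $G-B^*$ lies in some~$M$ and so has at most $2k+s$ neighbors. For the same reason, every vertex of $B^*\sm B$ has $B^*$-degree at most $2k+s\le d_0$.

As $|B\sm Y|\le k$, it remains to bound the $B^*$-degree of a vertex $y\in Y$. We count the other ends of the $B^*$-paths from~$y$. At most $|W|$ of them lie in~$W$, and at most $2k^2/L^3$ lie in~$B$, by Lemma~\ref{seeds}~(a). An end in~$Z_M$ can occur only if $y\in Y_M$. By Lemma~\ref{protect} and~\eqref{budget}, the sets $Z_M$ with $g_M(y)\le\tau_M$ contain at most
\[
2L^4\tau_1\cdot2k=4ak/L^3\le4k^2/L^3
\]
ends in total. By Lemma~\ref{thresholds}, those with $g_M(y)>\tau_M$ contain at most $(1+1/L)\mu$. The sum of these four bounds is $d_0+|W|$.
\end{proof}

\subsection{Assembling the decomposition}

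We now build the decomposition from the root downwards, following the recursive scheme of Robertson and Seymour~\cite{RS} that is also used in~\cite{GM}.

\begin{proof}[Proof of Theorem~\ref{tradeoff}~(i)]
Let $h := \lceil3s\rceil$. Then $2k+s<h\le ak$ and $h=O(k^2/L^7)$. By~\eqref{dzero}, we have $d_0+2h<(1+\eps)k^2/L^2$ once $a_0$ is large enough. It therefore suffices to prove the following statement, which we do by induction on~$|G|$.

\begin{quote}
Let $G$ have no $(k+1)$-block and let $W\sub V(G)$ with $|W|\le h$. Then $G$ has a \td\ of adhesion at most~$h$, with a node~$r$ such that $W\sub V_r$, in which the torso of~$r$ has at most~$k$ vertices of degree greater than $d_0+h$ and every other torso has at most~$k$ vertices of degree greater than $d_0+2h$.
\end{quote}

If $|G|\le h$, one part is enough. Otherwise enlarge~$W$ so that $|W|=h$. We claim that there is a set $B^*\supseteq W$ such that every component of $G-B^*$ has fewer than~$h$ neighbors and at most~$k$ vertices have $B^*$-degree greater than $d_0+h$.

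If $W$ is unbreakable, this follows from Lemma~\ref{local}. If not, there is a set~$S$ of at most~$k$ vertices such that every component of $G-S$ contains fewer than $h-k$ vertices of~$W$. Put $B^* := W\cup S$. A component~$C$ of $G-B^*$ lies in a component~$D$ of $G-S$, and $N(C)\sub S\cup(W\cap D)$ has fewer than~$h$ elements. Since $|B^*|\le h+k\le d_0+h$, the claim follows.

For each component~$C$ of $G-B^*$, the set $N[C]$ misses a vertex of~$W$. We may thus apply the induction hypothesis to $G[N[C]]$ and the set $N(C)$, obtaining a \td\ with a distinguished node~$r_C$. Join all the nodes~$r_C$ to a new node~$r$ and let $V_r := B^*$. The result is a \td\ of~$G$ in which the edge $rr_C$ has adhesion set $N(C)$. The degree of a vertex in the torso of~$r$ is its $B^*$-degree. The torso of~$r_C$ changes only in that $N(C)$ becomes a clique, which raises degrees by less than~$h$. All other torsos stay the same.
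\end{proof}

\section{Graphs that force large degrees}\label{lower}

We now construct graphs in which the choice described at the start of Section~\ref{upper} cannot be avoided. As in the examples of \cite{CDHH} and~\cite{W}, they consist of large grids with extra vertices attached.

Given a \td, a node~$t$ and numbers $d,h>0$, call $v\in V_t$ \emph{$(d,h)$-bad at~$t$} if it has degree at least~$d$ in the torso of~$t$ or lies in an adhesion set at~$t$ of size greater than~$h$. We prove the following strong form of the lower bounds.

\begin{theorem}\label{strong}
For every $\eps\in(0,1)$ there is an $a_0$ such that the following holds for $a_0\le a\le k$ and every~$m$. There is a graph without a $(k+1)$-block each of whose \td s has a node at which more than~$m$ vertices are $\big((1-\eps)k^2/\log^2a,\ ak\big)$-bad.
\end{theorem}

Theorem~\ref{tradeoff}~(ii) is an immediate consequence. Theorem~\ref{main}~(ii) is the case $a=k$, because the vertices of an adhesion set at~$t$ of size greater than~$k^2$ have degree at least~$k^2$ in the torso of~$t$.

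\subsection{The construction}

Let $k\ge6$, let $f_1,\dots,f_k$ be positive integers such that $r_j := \lfloor k/f_j\rfloor-2\ge1$ for all~$j$, and let $\lambda_1,\dots,\lambda_k$ be positive reals. For $K\sub[k]$ write
\[
\sigma(K) := |K|+\sum_{j\in[k]\sm K}f_j,\qquad\lambda(K) := \sum_{j\in K}\lambda_j.
\]

\begin{lemma}\label{construction}
Let $d,h>0$ and suppose that
\begin{equation}\label{condition}
d\sum_{j=1}^k\frac{\lambda_j}{r_j}<(\sigma(K)-1)\,\lambda(K)
\end{equation}
for every $K\sub[k]$ with $\sigma(K)\le\min\{h,d+1\}$. Then for every~$m$ there is a graph without a $(k+1)$-block each of whose \td s has a node at which more than~$m$ vertices are $(d,h)$-bad.
\end{lemma}

\begin{proof}
Choose $\eta\in(0,1)$ such that all the inequalities~\eqref{condition} remain true when their right-hand sides are multiplied by $1-\eta$. Let $p$ be a positive integer with $km\le\eta p$, and call the elements of
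\[
I := [r_1]\times\dots\times[r_k]\times[p]
\]
\emph{points}. For $j\in[k]$, a \emph{line of type~$j$} is a set of $r_j$ points that agree in all coordinates but the $j$th. Lines of different types are regarded as distinct. There are $|I|/r_j$ lines of type~$j$, each point~$i$ lies on exactly one line $y_j(i)$ of type~$j$, and two points have at most one line in common.

Let $n$ be an integer larger than $m$, than $d+1$, and than $k$ times the number of lines. We define a graph~$G$ as follows.
\begin{itemize}
\item Take disjoint $n\times n$ grids $\Gamma_i$ for $i\in I\cup\{0\}$.
\item For each point~$i$, add a vertex~$x_i$ adjacent to all vertices of~$\Gamma_i$.
\item Add each line~$y$ as a vertex. If $y$ has type~$j$, then for every $i\in y\cup\{0\}$ \emph{reserve} $f_j$ columns of~$\Gamma_i$ for~$y$ and join~$y$ to their top vertices. No column is reserved twice.
\end{itemize}
Grid vertices have degree at most $5<k$, and a line of type~$j$ has degree $(r_j+1)f_j<k$. So a $(k+1)$-block could only contain vertices~$x_i$. But the $k$ lines through~$i$ separate $x_i$ from every other~$x_{i'}$. Thus $G$ has no $(k+1)$-block.

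Consider any \td\ of~$G$. A \emph{cross} is the union of a row and a column of~$\Gamma_0$. By~(F2), some part~$V_t$ meets every cross. Suppose for a contradiction that at most~$m$ vertices are $(d,h)$-bad at~$t$, and call the other vertices of~$V_t$ \emph{good}.

Let $C$ be a component of $G-V_t$. By~(F1),
\begin{equation}\label{goodnbr}
|N(C)|\le\min\{h,d+1\}\quad\text{if $N(C)$ contains a good vertex.}
\end{equation}
Otherwise $|N(C)|\le m$. In both cases $|N(C)|<n$, so some row of~$\Gamma_0$ avoids $N(C)$. If $C$ contained a column of~$\Gamma_0$, it would contain this row as well, and hence a cross. Therefore
\begin{equation}\label{nocolumn}
\text{no component of $G-V_t$ contains a column of~$\Gamma_0$.}
\end{equation}

For a point~$i$, let $U_i$ consist of~$x_i$, the vertices of~$\Gamma_i$, the lines through~$i$, and the vertices of the columns of~$\Gamma_0$ reserved for these lines. Call $i$ \emph{clean} if $U_i$ contains no bad vertex. No vertex lies in more than~$k$ of the sets~$U_i$, so at least $|I|-km\ge(1-\eta)|I|$ points are clean.

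Let $i$ be clean. Then $V_t$ contains fewer than~$n$ vertices of~$\Gamma_i$. If $x_i\in V_t$, this is because $x_i$ is good. If $x_i\notin V_t$, it is because these vertices are neighbors of the component of $G-V_t$ containing~$x_i$. So some row of~$\Gamma_i$ lies in a component~$C_i$ of $G-V_t$. Put
\[
K_i := \{j\in[k]\colon y_j(i)\in N(C_i)\}.
\]
Let $j\in[k]\sm K_i$ and $y := y_j(i)$. There are two cases.
\begin{itemize}
\item If $y\notin C_i$, then each of the $f_j$ columns of~$\Gamma_i$ reserved for~$y$ meets~$C_i$. None is contained in~$C_i$, since $y\notin N[C_i]$. So each of them meets $N(C_i)$.
\item If $y\in C_i$, then each of the $f_j$ columns of~$\Gamma_0$ reserved for~$y$ has its top vertex in $N[C_i]$. By~\eqref{nocolumn}, each of them meets $N(C_i)$.
\end{itemize}
For every $j\notin K_i$, pick one vertex of $N(C_i)$ from each of these $f_j$ columns. Together with the lines $y_j(i)$ for $j\in K_i$, they form a set $J_i\sub N(C_i)\cap U_i$ of size $\sigma(K_i)$. Its vertices are good, so $\sigma(K_i)\le\min\{h,d+1\}$ by~\eqref{goodnbr}. By~(F1), it is a clique in the torso of~$t$.

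Now let $y$ be a line of type~$j$, and let $I_y$ be the set of clean points $i\in y$ with $j\in K_i$. For distinct $i,i'\in I_y$, the set $U_i\cap U_{i'}$ consists of~$y$ and the columns of~$\Gamma_0$ reserved for~$y$. As $j\in K_i$, the set $J_i$ avoids these columns, and so $J_i\cap J_{i'}=\{y\}$. If $I_y\ne\emptyset$, then $y$ is good and is adjacent in the torso to all of the disjoint sets $J_i\sm\{y\}$ with $i \in I_y$. Thus for every line~$y$,
\[
\sum_{i\in I_y}(\sigma(K_i)-1)<d.
\]
Multiply this by~$\lambda_j$, where $j$ is the type of~$y$, and sum over all lines to get
\[
\sum_{i\text{ clean}}(\sigma(K_i)-1)\,\lambda(K_i)<d\,|I|\sum_{j=1}^k\frac{\lambda_j}{r_j}.
\]
The left-hand side has at least $(1-\eta)|I|$ terms, and by the choice of~$\eta$ each of them exceeds $(1-\eta)^{-1}d\sum_j\lambda_j/r_j$. This is a contradiction.
\end{proof}

\subsection{Choosing the parameters}

We let the numbers $f_j$ grow geometrically, which makes all thresholds about equally costly.

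\begin{proof}[Proof of Theorem~\ref{strong}]
Asymptotic notation refers to $a\to\infty$ and is uniform in $k\ge a$. Let $L := \log a$, $d := (1-\eps)k^2/L^2$ and $h := ak$, and put
\[
a' := \min\{a,\,k/L^2\},\qquad b := a'L^{3/2},\qquad q := b^{1/k}.
\]
For large~$a$ we have $\min\{h,d+1\}\le a'k$. Since $a/L^2\le a'\le a$, we have $\log b=(1+o(1))L$, and hence
\[
q-1=(1+o(1))L/k.
\]
Moreover $b\le k/\sqrt L=o(k)$.

For $j\in[k]$ let $f_j := \lceil q^{j-1}\rceil$ and $\lambda_j := q^{1-j}$. Then $f_j\le b+1=o(k)$, so $r_j=(1-o(1))k/f_j$ uniformly in~$j$. As $\lambda_jf_j\le1+\lambda_j$ and $\sum_j\lambda_j\le q/(q-1)=o(k)$, it follows that
\begin{equation}\label{lhs}
\sum_{j=1}^k\frac{\lambda_j}{r_j}\le1+o(1).
\end{equation}

Let $K\sub[k]$ satisfy $\sigma(K)\le a'k$, and put $u := k-|K|$. The $f_j$ are non-decreasing and the $\lambda_j$ are decreasing. Among the sets of size $k-u$, therefore, both $\sigma$ and $\lambda$ are minimized by $\{u+1,\dots,k\}$. This gives
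\[
\sigma(K)\ge k-u+\frac{q^u-1}{q-1},\qquad\lambda(K)\ge\frac{q^{-u}-q^{-k}}{q-1}.
\]
The first inequality implies $q^u\le1+(q-1)a'k=O(a'L)=o(q^k)$. So the second yields
\[
\lambda(K)\ge(1-o(1))\frac{q^{-u}}{q-1}.
\]
We also have
\[
\sigma(K)-1\ge(1-o(1))\frac{q^u}{q-1}.
\]
For $u\le k/2$ this holds because $k-u-1\ge1/(q-1)$, and for $u>k/2$ it holds because $q^u\ge\sqrt b\to\infty$. Consequently
\[
(\sigma(K)-1)\,\lambda(K)\ge\frac{1-o(1)}{(q-1)^2}=(1-o(1))\frac{k^2}{L^2}.
\]
Together with~\eqref{lhs}, this shows that \eqref{condition} holds for large~$a$, and Lemma~\ref{construction} completes the proof.
\end{proof}

\section{Adhesion at most $k$}\label{small}

For the upper bound we keep the decompositions used in~\cite{W} and only count more carefully. The $(k+1)$-atomic \td s considered there have adhesion at most~$k$, and they are $(k+1)$-lean and tight; see \cite{BD}, \cite[Section~3]{W} and \cite[Section~2]{EW}. We need only the following consequence.

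\begin{lemma}[\cite{BD,W}]\label{atomic}
Every graph has a \td\ of adhesion at most~$k$ such that for every node~$t$,
\begin{enumerate}[(a)]
\item every separation of order at most~$k$ has a side that contains at most~$k$ vertices of~$V_t$;
\item any two vertices adjacent in the torso of~$t$ are joined by a $V_t$-path.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{smalladh}]
(i) Take a \td\ as in Lemma~\ref{atomic} and a node~$t$. It suffices to show that if two vertices of~$V_t$ can be separated by at most~$k$ other vertices, then one of them has degree less than~$k^2$ in the torso of~$t$.

By~(a), one of the two, say~$y$, lies in $A\sm A'$ for a separation $(A,A')$ of order at most~$k$ with $|A\cap V_t|\le k$. So $y$ has at most $k-1$ torso neighbors in~$A$. By~(b), each of its other torso neighbors is joined to~$y$ by a $V_t$-path with an inner vertex in $A\cap A'$. It therefore lies in $N(C)$ for a component~$C$ of $G-V_t$ that meets $A\cap A'$ and has $y\in N(C)$. There are at most~$k$ such components, and by~(F1) each has at most $k-1$ neighbors other than~$y$. Hence the degree of~$y$ in the torso is at most $(k-1)+k(k-1)<k^2$.

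(ii) Apply Lemma~\ref{construction} with $h=k$ and with $f_j=2$ and $\lambda_j=1$ for all~$j$. The only set~$K$ with $\sigma(K)\le k$ is~$[k]$. For this set, \eqref{condition} says that $d<(k-1)(\lfloor k/2\rfloor-2)$.
\end{proof}

\section{Concluding remarks}\label{conclusion}

In the convention of~\cite{W}, the \emph{$\infty$-admissibility} of~$G$ is the largest~$k$ for which there is a non-empty $X\sub V(G)$ such that every $x\in X$ is the start of $k$ otherwise disjoint paths to~$X$, one of which may be trivial. Dvo\v{r}\'ak~\cite{Dv} showed that graphs of bounded $\infty$-admissibility decompose into torsos with few vertices of large degree, and~\cite{W} gives a quadratic bound. Our results determine the optimal threshold here too.

\begin{corollary}
Theorem~\ref{main} remains true if ``without a $(k+1)$-block'' is replaced throughout by ``of $\infty$-admissibility at most~$k$''.
\end{corollary}

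\begin{proof}
A graph with a $(k+1)$-block has $\infty$-admissibility at least $k+1$ \cite[Theorem~3]{W}, which gives~(i). For~(ii), consider a graph constructed in Lemma~\ref{construction}. A set~$X$ witnessing $\infty$-admissibility at least $k+2$ consists of vertices of degree greater than~$k$, and hence of vertices~$x_i$. But every path from~$x_i$ to another such vertex uses one of the $k$ lines through~$i$. So the graph has $\infty$-admissibility at most $k+1$. Now apply Theorem~\ref{main}~(ii) with $k-1$ in place of~$k$ and $\eps/2$ in place of~$\eps$.
\end{proof}

The one range in which we have not found the leading constant is that of bounded~$a$. For adhesion at most~$k$, Theorem~\ref{smalladh} places the optimal threshold between $(1/2-o(1))k^2$ and~$k^2$. Is the lower bound the truth?

\end{document}
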